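\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\EHA}{\mathsf{E}\text{-}\mathsf{HA}^\omega}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\RDC}{\mathsf{RDC}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\FIM}{\mathsf{FIM}}
\newcommand{\sh}[1]{\underline{#1}}
\newcommand{\nil}{\langle\rangle}

\begin{document}

\title[Finite Type Choice without Dependent Choice]
{A Model of Finite Type Choice without Dependent Choice
arising from Well-Founded Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Str17} countable choice is transferred from a topos to a subtopos by
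a shift law for the local operator, and it is remarked that this law is not
enough to transfer dependent choice. The same gap appears in our independence
proof. Enlarging a countable well-founded tree gives a local operator which
satisfies the shift law at every finite type. The resulting topos validates
choice in all finite types and refutes dependent choice for a decidable
relation on a $\Pi^0_1$ set of numbers.

Hence extensional Heyting arithmetic in all finite types with the full axiom
of choice does not prove relativized dependent choice. This answers a question
going back to Goodman and Myhill. The principle remains unprovable after adding
Markov's principle and excluded middle for quantifiers up to any fixed type
level. It is also unprovable in Kleene and Vesley's intuitionistic analysis.
\end{abstract}

\maketitle

\section*{Introduction}

In 1972 N.~Goodman and J.~Myhill \cite{GM72} examined intuitionistic
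arithmetic in all finite types as a formal system for Bishop's constructive
analysis. Besides the axiom of choice
\[ (\AC)\qquad \forall x^\sigma \exists y^\tau \varphi(x,y) \to
   \exists f^{\sigma\to\tau}\forall x^\sigma \varphi(x,fx) \]
they considered the scheme of \emph{relativized dependent choice}
\begin{align*}
(\RDC)\qquad & \forall x^\sigma\bigl(\varphi(x) \to
      \exists y^\sigma(\varphi(y)\wedge\psi(x,y))\bigr)
      \wedge \varphi(x_0) \to {}\\
 & \qquad \exists f^{0\to\sigma}\bigl(f0=x_0 \wedge
      \forall k\,(\varphi(fk)\wedge\psi(fk,f(k{+}1)))\bigr).
\end{align*}
In both schemes the types and formulas are arbitrary and parameters are
allowed. For decidable $\varphi$ one gets $\RDC$ from $\AC$ by iterating a
choice function. In general this argument breaks down because $\AC$ provides
choice functions only on whole types. The question whether $\RDC$ is
nevertheless derivable from $\AC$ goes back to their paper and, to our
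knowledge, has remained open.

The familiar models do not decide it. The realizability methods by which
Goodman \cite{Goo78} and M.~Beeson \cite{Bee79} proved $\AC$ conservative over
Heyting arithmetic validate $\RDC$ as well (see \cite{Fri19}), since a realizer
of the premise can be iterated. In classical set theory R.~Jensen separated
countable from dependent choice (see \cite[Ch.~8]{Jec73}), and this has also
been achieved in second order arithmetic \cite{FGK19}. For recent work on
choice in atomic toposes see \cite{Kih26}. But no boolean model can separate
$\AC$ from $\RDC$, because there every $\varphi$ is decidable.

Our verification of $\AC$ parallels the treatment of choice in T.~Streicher's classical
realizability model \cite{Str17}. He presents this model as the subtopos of
sheaves for a local operator $j$ on a topos $\E$ in which choice is easy to
verify. Following C.~Spector \cite{Spe62}, he transfers countable choice by
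the shift law $\forall k\,jB(k) \to j\,\forall k\,B(k)$, whose proof relies on
all external sequences of realizers being available in the model. He points
out that this law does not suffice to transfer dependent choice, and also that
his subtopos has different finite types from $\E$. We will construct $\E$ and
$j$ so that the shift law holds at all finite types, sheafification preserves
these types, and dependent choice is really lost. The external sequences to be
collected are now sequences of well-founded trees. Countably many such trees
can be put side by side, but they cannot be put on top of each other.

We work with the extensional system $\EHA$ (see \cite{TvD88}), so our results
apply to its subsystems too. Its types are generated from the type $0$ of
numbers by $\to$. Its prime formulas are equations of type $0$, and equality
at higher types is defined pointwise. The level of a type is given by
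$\ell(0)=0$ and $\ell(\sigma\to\tau)=\max(\ell(\sigma)+1,\ell(\tau))$. We write
$\EM_n$ for excluded middle for all formulas whose quantifiers have level $<n$,
with no restriction on free variables. Thus $\EM_0$ is provable in $\EHA$.

We will show that $\EHA+\AC+\EM_n$ is consistent with the failure of $\RDC$ for
$\sigma=0$, a primitive recursive $\psi$, and a formula
$\varphi(x)\equiv\forall z\,(\alpha x z=0)$ with $z$ of level $n$
(Theorem~\ref{main}). The case $n=0$ answers the question above, and for each
$n$ the level of $z$ is optimal (Lemma~\ref{dec}). Two variations of the model
show that $\RDC$ remains unprovable with Markov's principle
(Theorem~\ref{markov}) and that it is unprovable in the intuitionistic analysis
of \cite{KV65} (Theorem~\ref{fim}). Our metatheory is $\mathsf{ZFC}$.

Several further ingredients are borrowed. The use of well-founded trees as
supports is Jensen's. Obtaining choice for a type by putting it into the site
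is familiar from sheaf models for choice sequences \cite{Fou84,HM84}, and
covers by partitions are used in \cite{EX16}. Naming the elements of an object
generically by numbers goes back to A.~Joyal and M.~Tierney \cite{JT84}. For
standard facts about toposes we refer to \cite{Joh02}.

\section{Spaces of functionals and of embedded trees}\label{spaces}

Fix $n\in\N$ and let $\rho$ be the pure type of level $n$, i.e.\ the $n$-th of
the types $0$, $0\to0$, $(0\to0)\to0$, and so on. Put $\kappa=\omega$ if $n=0$
and $\kappa=\beth_{n-1}^+$ otherwise. On a first reading one may assume $n=0$.

By a \emph{space} we mean a set $Y$ with a relation $y_i\to y$ between
sequences $(y_i)_{i<\kappa}$ in $Y$ and elements of $Y$. We require that
constant sequences converge to their value and that changing a sequence on a
bounded set of indices does not affect the relation. A map is
\emph{continuous} iff it preserves convergence. Subsets inherit convergence,
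and in products it is defined componentwise. The set $Z^Y$ of continuous maps
becomes a space by putting $f_i\to f$ iff $y_i\to y$ always implies
$f_i(y_i)\to f(y)$. With these definitions spaces form a cartesian closed
category.

A space is \emph{discrete} iff $y_i\to y$ means that eventually $y_i=y$. A
subset is \emph{clopen} iff its characteristic map to the discrete space $\N$
is continuous. By a \emph{partition} we always mean a countable partition into
clopen sets, some of which may be empty. The fibres of a continuous map to $\N$
form a partition. A map which is continuous on each part of a partition is
continuous, since a convergent sequence eventually lies in the part containing
its limit.

Let $C_0=\N$ and $C_{\sigma\to\tau}=C_\tau^{C_\sigma}$. For $n=0$ these are the
sequentially continuous functionals of \cite{Sca71}.

\begin{lem}\label{discrete}
If $\ell(\sigma)\leq n$ then $C_\sigma$ is discrete and consists of all
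set-theoretic functionals of type $\sigma$.
\end{lem}
\begin{proof}
We use induction on types. Suppose $\ell(\sigma\to\tau)\leq n$. Then $C_\sigma$
and $C_\tau$ are discrete, so all maps between them are continuous. Moreover
$|C_\sigma|\leq\beth_{n-1}<\kappa$. If $f_i\to f$ then for each $x\in C_\sigma$
eventually $f_i(x)=f(x)$. Since $\kappa$ is regular, eventually $f_i=f$.
\end{proof}

In particular $|C_\rho|=\beth_n\geq\kappa$, and we fix pairwise distinct
elements $z_i\in C_\rho$ for $i<\kappa$. The space $C_{0\to\rho\to0}$ consists
of all maps $\alpha:\N\times C_\rho\to\N$, where $\alpha_i\to\alpha$ iff at
each argument $\alpha_i$ eventually agrees with $\alpha$.

A \emph{tree} is a countable set with a root in which every other node has a
parent and reaches the root by finitely many steps to the parent. An
\emph{embedding} is an injective map preserving root and parents. A tree is
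\emph{well-founded} iff it contains no infinite sequence of nodes each of which
is the parent of the next. Let $\T$ be a small skeleton of the category of
well-founded trees and embeddings.

\begin{lem}\label{amalg}
For every countable family of embeddings $e_m:S\to S_m$ in $\T$ there are
embeddings $e:S\to S'$ and $d_m:S_m\to S'$ in $\T$ with $d_me_m=e$ for all $m$.
\end{lem}
\begin{proof}
We may assume that the $e_m$ are inclusions and that distinct $S_m$ meet only
in $S$. Let $S'$ be the union of $S$ and the $S_m$. All children of a node in
$S_m\setminus S$ lie in $S_m\setminus S$. Hence an infinite branch of $S'$
would lie within $S$ or within a single $S_m$, which is impossible.
\end{proof}

Let $W$ be the tree of \emph{words}, i.e.\ finite sequences of numbers, with
root $\nil$. We identify $W$ with $\N$ by a primitive recursive coding and
write $s\lhd t$ iff $t$ is a child of $s$. For $\alpha\in C_{0\to\rho\to0}$ put
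\[ A_\alpha=\{s\in W \mid \alpha(s,z)=0 \text{ for all } z\in C_\rho\}. \]

\begin{defi}\label{Pdef}
For $S\in\T$ let $P(S)$ be the set of pairs $(\alpha,g)$, where
$\alpha\in C_{0\to\rho\to0}$ and $g:S\to W$ is an embedding, such that
\begin{enumerate}
\item $g(S)\subseteq A_\alpha$, and
\item every word has infinitely many children in $A_\alpha\setminus g(S)$.
\end{enumerate}
Convergence is pointwise in both components. For $e:S\to S'$ in $\T$ the
continuous map $P(e):P(S')\to P(S)$ sends $(\alpha,g)$ to $(\alpha,ge)$.
\end{defi}

\begin{lem}\label{onto}
All maps $P(e)$ are surjective and all spaces $P(S)$ are nonempty.
\end{lem}
\begin{proof}
Assume that $e$ is an inclusion $S\subseteq S'$ and let $(\alpha,g)\in P(S)$.
For each word $s$ split the set of its children in $A_\alpha\setminus g(S)$
into two infinite sets $L_s$ and $R_s$. Extend $g$ to $g':S'\to W$ by recursion
on the distance from the root, sending the children of $a$ which lie outside
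$S$ injectively into $L_{g'(a)}$. Then $g'$ is an embedding with image in
$A_\alpha$, and the sets $R_s$ witness condition (2).

For the one-node tree we get a point by taking $\alpha=0$. This tree embeds
into every other one, so the second claim follows from the first.
\end{proof}

\section{Two toposes induced by $P$}\label{toposes}

A \emph{stage} is a triple $c=(S,X,U)$ where $S\in\T$, the space $X$ is a finite
product of spaces $C_\sigma$, and $U$ is a clopen subset of $P(S)\times X$. We
write the points of $U$ as $u=(\alpha_u,g_u,x_u)$ and call $c$ \emph{empty} iff
$U$ is. A morphism $(S',X',U')\to(S,X,U)$ consists of an embedding
$e:S\to S'$ and a continuous map $U'\to U$ of the form
\[ (p,x')\mapsto\bigl(P(e)(p),h(p,x')\bigr). \]
So a morphism may substitute freely for $x$, but it never changes $\alpha$.

We will use three operations on a stage $c=(S,X,U)$. Each of them comes with an
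evident morphism to $c$.
\begin{enumerate}
\item[(a)] For clopen $V\subseteq U$ let $c|V=(S,X,V)$.
\item[(b)] For a type $\sigma$ let
      $c.\sigma=(S,X\times C_\sigma,U\times C_\sigma)$.
\item[(c)] For $e:S\to S'$ let $e^*c=(S',X,e^*U)$, where
      $e^*U=(P(e)\times X)^{-1}(U)$.
\end{enumerate}
We have $d^*e^*c=(de)^*c$ and $e^*(c.\sigma)=(e^*c).\sigma$. By
Lemma~\ref{onto},
\begin{equation}\label{nonempty}
\text{if $c$ is nonempty then so is $e^*c$.}
\end{equation}

The families $(c|U_m\to c)_m$, for partitions $(U_m)_m$ of $U$, are stable under
pullback and composition. Here an empty stage is also covered by the empty
family. Let $\E$ be the topos of sheaves for these covers. Its objects are the
presheaves $F$ for which all maps $F(c)\to\prod_m F(c|U_m)$ are bijective.

For a type $\sigma$ let $\sh\sigma(c)$ be the set of continuous maps
$U\to C_\sigma$. This is a sheaf. The sheaf $\sh0$ is the coproduct of $\N$
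copies of the terminal object and hence the natural numbers object of $\E$. A
morphism $c'\to c.\sigma$ is the same as a morphism $c'\to c$ together with an
element of $\sh\sigma(c')$. By the Yoneda lemma we therefore have
\begin{equation}\label{expo}
F^{\sh\sigma}(c)\cong F(c.\sigma)
\end{equation}
naturally in $c$ and in the sheaf $F$.

Recall that an object $Y$ of a topos is \emph{internally projective} iff
$(-)^Y$ preserves epimorphisms. Equivalently, for all objects $Z$ the topos
validates
\[ \forall R{:}\mathcal P(Y{\times}Z).\;
   \forall y\exists z\,R(y,z)\to\exists f{:}Z^Y\,\forall y\,R(y,fy). \]

\begin{lem}\label{choiceE}
The sheaves $\sh\sigma$ are the finite types of $\E$, and they are internally
projective.
\end{lem}
\begin{proof}
By \eqref{expo} and cartesian closedness of spaces we have
$\sh\tau^{\sh\sigma}\cong\sh{\sigma\to\tau}$, with application computed
pointwise. If $F\to G$ is an epimorphism, then each element of $G(c)$ has
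preimages on the parts of some partition. These can be glued, so $F(c)\to G(c)$
is surjective for every $c$. By \eqref{expo} the same holds for
$F^{\sh\sigma}\to G^{\sh\sigma}$.
\end{proof}

Next we introduce the local operator. It declares a statement true if it
becomes true after enlarging the tree. For a subsheaf $B$ of $F$ put
\[ \overline B(c)=\{y\in F(c) \mid
   \text{for some $e$ the restriction of $y$ to $e^*c$ lies in $B(e^*c)$}\}. \]

\begin{lem}\label{closure}
The assignment $B\mapsto\overline B$ is a universal closure operator on $\E$.
\end{lem}
\begin{proof}
First we show that $\overline B$ is a subpresheaf. Let $e:S\to S_1$ witness
$y\in\overline B(c)$, and let $c'\to c$ be given by $d:S\to S_2$ and $h$. By
Lemma~\ref{amalg} there are $d':S_1\to S_3$ and $e':S_2\to S_3$ with
$d'e=e'd$. The embedding $d'$ together with the map
\[ (p,x')\mapsto\bigl(P(d')(p),\,h(P(e')(p),x')\bigr) \]
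is a morphism $e'^*c'\to e^*c$ over $c$. So $e'$ witnesses that the restriction
of $y$ to $c'$ lies in $\overline B(c')$.

Now let $y\in F(c)$ and let $(U_m)_m$ be a partition of $U$. Suppose that $e_m$
witnesses that the restriction of $y$ lies in $\overline B(c|U_m)$. Take $e$ as
in Lemma~\ref{amalg}. Then the restriction of $y$ to each $e^*(c|U_m)$ lies in
$B$. These stages cover $e^*c$, and $B$ is a subsheaf, so $y\in\overline B(c)$.
Thus $\overline B$ is a subsheaf.

By its definition the operator is monotone, inflationary and commutes with
inverse images along morphisms of sheaves. It is idempotent because
$d^*e^*c=(de)^*c$.
\end{proof}

Let $j$ be the corresponding local operator and $\K$ the Grothendieck topos of
$j$-sheaves in $\E$. We write $\mathbf a:\E\to\K$ for sheafification.

By \eqref{nonempty} the least subterminal object of $\E$ is closed, so $\K$ is
nondegenerate. Also $\sh0$ is $j$-separated. Indeed, the set $V$ on which two
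elements of $\sh0(c)$ differ is clopen, and if $e^*V$ is empty then so is $V$.

\section{No separation for decidable predicates}

The following folklore observation tells us where a counterexample has to be
sought.

\begin{lem}\label{dec}
In $\EHA+\AC$, if $\theta(x,\vec z)$ is decidable then $\RDC$ holds for
$\varphi(x)\equiv\exists\vec z\,\theta(x,\vec z)$ and arbitrary $\psi$.
\end{lem}
\begin{proof}
By distinguishing cases on $\theta(x,\vec z)$ the premise of $\RDC$ gives
\[ \forall x,\vec z\;\exists y,\vec w\;
   \bigl(\theta(x,\vec z)\to\theta(y,\vec w)\wedge\psi(x,y)\bigr). \]
By $\AC$ we obtain $y$ and $\vec w$ as functions of $x$ and $\vec z$. We iterate
these functions by simultaneous primitive recursion, starting from $x_0$ and a
witness for $\varphi(x_0)$. By induction all iterates satisfy $\theta$, and
their first components form the required sequence.
\end{proof}

Thus $\EHA+\AC+\EM_n$ proves $\RDC$ whenever $\varphi$ consists of existential
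quantifiers followed by a formula with quantifiers of level $<n$. The simplest
remaining candidate is a single universal quantifier of level $n$.

The lemma also explains our choice of $j$. The operators
$p\mapsto((p\to q)\to q)$ used in \cite{Str17} have boolean subtoposes, in
which $\AC$ implies $\RDC$. Our $j$ is double negation in the tree coordinate
only. More precisely, in the topos of functors from $\T$ to sets it follows
from Lemma~\ref{amalg} that $\neg\neg p$ holds at $S$ iff $p$ holds at some
extension of $S$. We have copied this clause to $\E$, where the other
coordinates keep the subtopos from being boolean.

\section{$\K$ validates choice in all finite types}\label{choice}

We begin with the shift law. The work for it has been done in
Lemma~\ref{closure}, where we collected an arbitrary sequence of extensions
into a single one.

\begin{lem}\label{shift}
For every type $\sigma$ the topos $\E$ validates
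\[ \forall B{:}\mathcal P(\sh\sigma).\;
   (\forall x\,jB(x))\to j\,\forall x\,B(x). \]
\end{lem}
\begin{proof}
We use Kripke--Joyal semantics in $\E$. Let $\pi\in\sh\sigma(c.\sigma)$ be the
last projection. Every element of $\sh\sigma$ at a stage over $c$ is a
restriction of $\pi$. Hence a universal statement over $\sh\sigma$ holds at $c$
iff its instance for $\pi$ holds at $c.\sigma$.

Suppose that $\forall x\,jB(x)$ holds at $c$. Then $jB(\pi)$ holds at
$c.\sigma$, so for some $e$ the formula $B(\pi)$ holds at
$e^*(c.\sigma)=(e^*c).\sigma$. Therefore $\forall x\,B(x)$ holds at $e^*c$, and
$j\,\forall x\,B(x)$ holds at $c$.
\end{proof}

Now the transfer argument of \cite{Str17} applies at every type. It also
identifies the finite types of the subtopos.

\begin{thm}\label{choiceK}
Each $\sh\sigma$ is $j$-separated. The objects $\mathbf a\sh\sigma$ are the
finite types of $\K$, and they are internally projective in $\K$. In particular
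$\K$ is a model of $\EHA+\AC$.
\end{thm}
\begin{proof}
Call a morphism $q:F\to G$ in $\E$ \emph{dense} iff its image is $j$-dense. We
claim that then $q^{\sh\sigma}$ is dense as well. Arguing in $\E$, let
$f:\sh\sigma\to G$. By assumption we have $\forall x\,j\,\exists y\,(qy=fx)$.
Lemma~\ref{shift} gives $j\,\forall x\,\exists y\,(qy=fx)$. Since $\sh\sigma$
is internally projective in $\E$ and $j$ is monotone, we get
$j\,\exists f'\,(q\circ f'=f)$, as claimed.

For a $j$-sheaf $F$ the object $F^{\sh\sigma}$ is a $j$-sheaf, and it is the
exponential $F^{\mathbf a\sh\sigma}$ of $\K$. The epimorphisms of $\K$ are the
dense morphisms between $j$-sheaves. So by the claim $\mathbf a\sh\sigma$ is
internally projective in $\K$.

We know that $\sh0$ is separated, and $\mathbf a\sh0$ is the natural numbers
object of $\K$. If $\sh\tau$ is separated then $\sh\tau\to\mathbf a\sh\tau$ is a
dense monomorphism. By the claim so is
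\[ \sh{\sigma\to\tau}\cong\sh\tau^{\sh\sigma}\longrightarrow
   (\mathbf a\sh\tau)^{\sh\sigma}\cong
   (\mathbf a\sh\tau)^{\mathbf a\sh\sigma}. \]
Thus $\sh{\sigma\to\tau}$ is separated and its sheafification is
$(\mathbf a\sh\tau)^{\mathbf a\sh\sigma}$, compatibly with application. By
induction on types this proves the remaining assertions about the $\sh\sigma$.
Finally, the finite types of any topos with natural numbers object form a model
of $\EHA$.
\end{proof}

Since $\sh\sigma$ is dense in $\mathbf a\sh\sigma$, in the Kripke--Joyal
semantics of $\K$ it suffices to use parameters from the sets $\sh\sigma(c)$.
From now on $c\Vdash\varphi$ refers to this semantics. Application and
primitive recursive functions act pointwise. Conjunction and implication are
treated as in Kripke models, and we have the following clauses.
\begin{enumerate}
\item[(F1)] $c\Vdash a=b$ iff $a(u)=b(u)$ for all $u\in U$, and $c\Vdash\bot$
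      iff $c$ is empty.
\item[(F2)] $c\Vdash\forall x^\sigma\varphi(x)$ iff
      $c.\sigma\Vdash\varphi(\pi)$.
\item[(F3)] $c\Vdash\exists x^\sigma\varphi(x)$ iff $e^*c\Vdash\varphi(b)$ for
      some $e$ and some $b\in\sh\sigma(e^*c)$.
\item[(F4)] Forcing is preserved by restriction along morphisms. If all parts
      of a partition of $e^*c$ force $\varphi$ then $c$ forces $\varphi$.
\end{enumerate}
No partition is needed in (F3) because witnesses on the parts can be glued. By
(F2) and (F4) a stage forces $\forall k^0\varphi(k)$ iff it forces all
numerical instances.

\begin{lem}\label{em}
$\K$ validates $\EM_n$.
\end{lem}
\begin{proof}
Let $\ell(\sigma)<n$. Choose a map
$\varepsilon_\sigma:C_{\sigma\to0}\to C_\sigma$ which sends every function
having a zero to one of its zeros. It is continuous since its domain is
discrete by Lemma~\ref{discrete}. By (F1) the topos $\K$ validates
$\forall f,x\,(fx=0\to f(\varepsilon_\sigma f)=0)$. Hence
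$\exists x^\sigma(t=0)$ is equivalent to an equation of type $0$, for any term
$t$. The same holds for $\forall x^\sigma(t=0)$, which is equivalent to
$\neg\exists x^\sigma(t\neq0)$. By induction every formula with quantifiers of
level $<n$ is equivalent to an equation of type $0$ involving the
$\varepsilon_\sigma$, and is therefore decidable.
\end{proof}

\section{$\K$ refutes relativized dependent choice}\label{refute}

Since morphisms of stages do not change $\alpha$, the maps $u\mapsto\alpha_u$
form a global element of $\sh{0\to\rho\to0}$. We denote it by $\dot\alpha$ and
put
\[ A(s)\;\equiv\;\forall z^\rho\,(\dot\alpha\,s\,z=0). \]
Each of the sets $A_{\alpha_u}$ contains infinite branches. But a stage can
force a word to belong to $A$ only by having it in the image of its
well-founded tree.

\begin{lem}\label{key}
For a stage $c=(S,X,U)$ and $w\in\sh0(c)$ we have $c\Vdash A(w)$ iff
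$w(u)\in g_u(S)$ for all $u\in U$.
\end{lem}
\begin{proof}
By (F1) and (F2) we have
\begin{equation}\label{pointwise}
c\Vdash A(w)\quad\text{iff}\quad w(u)\in A_{\alpha_u}\text{ for all }u\in U.
\end{equation}
So the implication from right to left follows from
$g_u(S)\subseteq A_{\alpha_u}$.

Conversely, suppose that $u=(\alpha,g,x)\in U$ and that $s=w(u)$ is not in
$g(S)$. For $i<\kappa$ let $\alpha_i$ agree with $\alpha$ except that
$\alpha_i(s,z_i)=1$. Then $A_{\alpha_i}=A_\alpha\setminus\{s\}$, so
$(\alpha_i,g)$ satisfies both conditions of Definition~\ref{Pdef}. As the $z_i$
are distinct, the points $u_i=(\alpha_i,g,x)$ converge to $u$. Since $U$ is
clopen and $w$ is continuous, for large $i$ we have $u_i\in U$ and
$w(u_i)=s\notin A_{\alpha_i}$. By \eqref{pointwise} the stage $c$ does not force
$A(w)$.
\end{proof}

\begin{lem}\label{serial}
$\K$ validates $A(\nil)$ and
$\forall s\,\bigl(A(s)\to\exists t\,(A(t)\wedge s\lhd t)\bigr)$.
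\end{lem}
\begin{proof}
The first formula holds because every $g_u$ sends the root to $\nil$.

For the second suppose $c\Vdash A(w)$. For $a\in S$ the set
$U_a=\{u\in U\mid g_u(a)=w(u)\}$ is clopen. By Lemma~\ref{key} and injectivity
of the $g_u$ these sets form a partition of $U$. Let $S^+$ arise from $S$ by
attaching a new leaf $a^+$ to each node $a$. This tree is well-founded. Let
$e:S\to S^+$ be the inclusion, and define $w'\in\sh0(e^*c)$ by
\[ w'(u)=g_u(a^+)\qquad\text{for } u\in e^*U_a. \]
This map is continuous on each part and hence continuous. By
\eqref{pointwise} and (F1) the stage $e^*c$ forces $A(w')\wedge w\lhd w'$. Now
apply (F3).
\end{proof}

\begin{lem}\label{nochain}
No nonempty stage forces
$\exists f\,\forall k\,\bigl(A(fk)\wedge fk\lhd f(k{+}1)\bigr)$.
\end{lem}
\begin{proof}
Otherwise, by (F3) and \eqref{nonempty}, there is a witness $f$ at some
nonempty stage $(S,X,U)$. Pick $u\in U$ and put $s_k=f(u)(k)$. Then
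$s_k\lhd s_{k+1}$ for all $k$, and by Lemma~\ref{key} there are $a_k\in S$ with
$g_u(a_k)=s_k$. Since $g_u$ is an embedding, $a_k$ is the parent of $a_{k+1}$.
This contradicts the well-foundedness of $S$.
\end{proof}

Now we can put the pieces together.

\begin{thm}\label{main}
Let $n\in\N$ and let $\rho$ be the pure type of level $n$. Then
$\EHA+\AC+\EM_n$ is consistent with the statement that for some
$\alpha^{0\to\rho\to0}$ the instance of $\RDC$ given by
\[ \sigma=0,\qquad \varphi(s)\equiv\forall z^\rho\,(\alpha sz=0),\qquad
   \psi(s,t)\equiv s\lhd t,\qquad x_0=\nil \]
has a true premise and a false conclusion. In particular, $\EHA+\AC$ does not
prove $\RDC$, even for numbers and a $\Pi^0_1$ formula $\varphi$ with one
function parameter.
\end{thm}
\begin{proof}
By Theorem~\ref{choiceK} and Lemma~\ref{em} the nondegenerate topos $\K$ is a
model of $\EHA+\AC+\EM_n$. For $\dot\alpha$ it validates the premise by
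Lemma~\ref{serial} and the negation of the conclusion by Lemma~\ref{nochain}.
The last assertion is the case $n=0$.
\end{proof}

In $\K$ the set $A$ has chains of every finite length, and $\AC$ collects them
into one sequence. This is done by attaching to the root of $S$ one path of
each finite length, which gives a well-founded tree. For chains extending each
other one would have to attach an infinite path.

By \cite{Fou80} the cumulative hierarchy of a Grothendieck topos is a model of
intuitionistic set theory $\mathsf{IZF}$ whose finite types and their subsets
are those of the topos. Theorem~\ref{choiceK} provides choice functions with
values in arbitrary objects, in particular in the ranks of this hierarchy. So
we also get

\begin{cor}
$\mathsf{IZF}$ together with choice for all families of inhabited sets indexed
by a finite type over $\omega$ does not prove dependent choice for relations on
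subsets of $\omega$.
\end{cor}

This has no classical counterpart, since $\mathsf{ZF}$ proves dependent choice
on subsets of $\omega$ by taking least elements.

\section{Do the principles of Markov or Brouwer help?}

Sections~\ref{toposes} and~\ref{choice} use only two properties of the class of
stages, namely closure under the operations (a), (b), (c) and
property~\eqref{nonempty}. This leaves room for two variations.

\subsection{Markov's principle}

In the presence of $\AC$, Markov's principle for decidable formulas is
equivalent to
\[ (\MP)\qquad\forall\beta^{0\to0}\,
   \bigl(\neg\neg\exists k\,(\beta k=0)\to\exists k\,(\beta k=0)\bigr). \]
It follows from $\EM_1$, so the next theorem adds something only for $n=0$,
i.e.\ for the $\Pi^0_1$ instance.

\begin{thm}\label{markov}
$\EHA+\AC+\EM_n+\MP$ does not prove the instance of $\RDC$ in
Theorem~\ref{main}.
\end{thm}
\begin{proof}
Call the stages considered so far \emph{ordinary}. We add \emph{frozen} stages
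$(S,X,U)$, where $U$ is any subset of $P(S)\times X$ on which $\alpha_u$ is
constant. Morphisms are defined as before. Each of the two kinds of stages is
closed under (a), (b), (c), and \eqref{nonempty} still follows from
Lemma~\ref{onto}. So the resulting topos is a model of $\EHA+\AC+\EM_n$, and
(F1)--(F4) and \eqref{pointwise} hold for it.

At ordinary stages the proofs of Lemmas~\ref{key}--\ref{nochain} are unchanged.
Suppose that a frozen stage, with constant value $\alpha$, forces $A(w)$. Let
$w'(u)$ be the least child of $w(u)$ in $A_\alpha$, which exists by
Definition~\ref{Pdef}(2). Then $w'$ is continuous, and the stage forces
$A(w')\wedge w\lhd w'$. Thus the premise of $\RDC$ is forced at all stages,
whereas its conclusion is not forced at any nonempty ordinary stage.

It remains to verify $\MP$. Suppose $c\Vdash\neg\neg\exists k\,(\beta k=0)$ and
let $u\in U$. Then $(S,X,\{u\})$ is a nonempty frozen stage over $c$. If
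$\beta(u)$ had no zero, this stage would force $\neg\exists k\,(\beta k=0)$,
which is impossible. So every $\beta(u)$ has a least zero. It depends
continuously on $u$, being determined by finitely many values of $\beta(u)$.
Hence $c\Vdash\exists k\,(\beta k=0)$.
\end{proof}

\subsection{Intuitionistic analysis}

The system $\FIM$ of Kleene and Vesley \cite{KV65} has variables of the types
$0$ and $1=0\to0$. It extends two-sorted intuitionistic arithmetic by $\AC$ for
$\sigma=0$ and $\tau=1$, bar induction for decidable bars, and Brouwer's
principle for functions. We write $\bar\gamma m$ for the word formed by the
first $m$ values of $\gamma$. Brouwer's principle says that if
$\forall\gamma\exists\delta\,\varphi(\gamma,\delta)$ then there is a function
$\nu$ such that for every $\gamma$
\begin{enumerate}
\item for each $k$ there is exactly one $m$ with $\nu(k,\bar\gamma m)>0$, and
\item $\varphi(\gamma,\delta)$ holds for the sequence $\delta$ given by
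      $\delta k+1=\nu(k,\bar\gamma m)$ for that $m$.
\end{enumerate}
These two principles are verified below in the manner of \cite{Fou84,HM84}.

\begin{thm}\label{fim}
$\FIM$, even with bar induction for monotone bars, is consistent with the
statement of Theorem~\ref{main} for $n=0$.
\end{thm}
\begin{proof}
Let $n=0$. We omit condition (2) from Definition~\ref{Pdef} and allow for $X$
only finite products of $\N$ and $\N^\N$. Then $P(S)$ is closed in
$\N^{W\times\N}\times W^S$. Hence the set $U$ of any stage may be identified
with a closed subset of Baire space, and continuity has its usual topological
meaning.

We have to prove \eqref{nonempty} anew. Let $S\subseteq S'$ and
$(\alpha,g,x)\in U$. As $U$ is open, there are a finite subtree
$S_0\subseteq S$ and a finite set of words $W_0\supseteq g(S_0)$ such that $U$
contains all points $(\alpha',g',x)$ of $P(S)\times X$ with $g'=g$ on $S_0$ and
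$\alpha'=\alpha$ on $W_0\times\N$. Extend the restriction of $g$ to $S_0$ to an
embedding $g':S'\to W$ which sends all other nodes outside $W_0$. Let $\alpha'$
agree with $\alpha$ on $W_0\times\N$ and vanish elsewhere. Then
$(\alpha',g',x)\in e^*U$.

Operation (b) is available for the types $0$ and $1$. So the arguments of
Sections~\ref{toposes} and~\ref{choice} give a topos whose types $0$ and $1$
are $\mathbf a\sh0$ and $\mathbf a\sh1$, which validates countable choice, and
for which (F1)--(F4) hold at these types. The proofs of
Lemmas~\ref{key}--\ref{nochain} apply without change. It remains to verify the
other two axioms.

\emph{Brouwer's principle.} Suppose
$c\Vdash\forall\gamma\exists\delta\,\varphi(\gamma,\delta)$. By (F4) we may
replace $c$ by any $e^*c$. So by (F2) and (F3) we may assume that
$c.1\Vdash\varphi(\pi,b)$ for a continuous map $b:U\times\N^\N\to\N^\N$. Let
$\mu(u,\gamma,k)$ be the least $m$ such that $b(u',\gamma')(k)$ has the same
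value for all $(u',\gamma')\in U\times\N^\N$ with $\bar u'm=\bar um$ and
$\bar\gamma'm=\bar\gamma m$. Whether $\mu(u,\gamma,k)=m$ depends only on
$\bar um$, $\bar\gamma m$ and $k$. Hence $\mu$ is continuous, and
\[ \nu(u)(k,\bar\gamma m)=
   \begin{cases}
     b(u,\gamma)(k)+1 & \text{if } m=\mu(u,\gamma,k)\\
     0 & \text{otherwise}
   \end{cases} \]
defines an element $\nu$ of $\sh1(c)$. Let $\gamma\in\sh1(c')$ for a stage $c'$
over $c$. In (1), existence is witnessed by $\mu$ and uniqueness holds
pointwise. The sequence $\delta$ in (2) is the restriction of $b$ along the
morphism $c'\to c.1$ given by $\gamma$. Therefore
$c'\Vdash\varphi(\gamma,\delta)$.

\emph{Bar induction.} It suffices to treat monotone bars, since this form
implies the one for decidable bars \cite[Ch.~4]{TvD88}. Suppose $c$ forces
$\forall\gamma\exists m\,B(\bar\gamma m)$ and the universal closures of
\[ B(s)\wedge s\lhd t\to B(t),\qquad B(s)\to Q(s),\qquad
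   \forall t\,(s\lhd t\to Q(t))\to Q(s). \]
We have to show $c\Vdash Q(\nil)$. As before we may assume that the first
hypothesis is witnessed by a continuous map $b:U\times\N^\N\to\N$. For a word
$v$ let $c_v$ be the restriction of $c$ to the points of $U$ beginning with
$v$. Given $u\in U$ and $\gamma\in\N^\N$, choose $m\geq b(u,\gamma)$ so large
that $b(-,\gamma)$ is constant on the points of $c_{\bar um}$. Substituting the
constant $\gamma$ for $\pi$ and using monotonicity we get
$c_{\bar um}\Vdash B(\bar\gamma m)$, and hence
\begin{equation}\label{barred}
c_{\bar um}\Vdash Q(\bar\gamma m).
\end{equation}

If $c_v$ does not force $Q(s)$, then by the last hypothesis there is a child
$t$ of $s$ such that $c_v$ does not force $Q(t)$. By (F4) there is then a child
$v'$ of $v$ such that $c_{v'}$ does not force $Q(t)$. So if $c$ did not force
$Q(\nil)$, we would obtain $u,\gamma\in\N^\N$ for which \eqref{barred} fails for
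all $m$. Empty stages force everything, so all $c_{\bar um}$ would be nonempty.
Since $U$ is closed this gives $u\in U$, contradicting the previous paragraph.
\end{proof}

\section{Summary}

Extension of countable well-founded trees induces a local operator which
commutes with universal quantification over every finite type. Its topos of
sheaves $\K$ therefore inherits the axiom of choice in all finite types. In
$\K$ there is a $\Pi^0_1$ set of words which contains the root and a child of
each of its elements, but no infinite chain. So $\RDC$ is independent of
$\EHA+\AC$, and it fails already at the first quantifier complexity not covered
by the obvious derivation. Full excluded middle makes $\RDC$ derivable, whereas
excluded middle up to a fixed type level does not.

We have treated bar induction only together with choice at the two lowest
types. We do not know whether $\RDC$ follows from full $\AC$ together with bar
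induction, or from $\FIM+\MP$. Our counterexamples also depend on the parameter
$\dot\alpha$, and it would be interesting to find one in which this parameter
is replaced by a primitive recursive function.

\end{document}
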